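# The modified Camassa–Holm equation with step-like data: an explicit solution formula and the sharp step-height threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpenko, Shepelsky and Teschl represented step-like solutions of the modified Camassa–Holm equation through a Riemann–Hilbert problem, assuming that the solution exists. We give an unconditional formula for the solution and its lifespan. It holds for every $C^1$ initial momentum lying between two positive constants, with no decay or spectral hypothesis. We then determine which steps admit global solutions with bounded momentum. For left and right backgrounds $A_1,A_2>0$, such solutions exist for $t\ge0$ if and only if $A_1<2A_2$. If $A_1>2A_2$, every solution with positive momentum blows up in finite time.

## 1. Introduction

We study
$$m_t+\big((u^2-u_x^2)m\big)_x=0,\qquad m=u-u_{xx},\qquad m(\cdot,0)=m_0 .\tag{1.1}$$

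A *datum* is a function $m_0\in C^1(\mathbb R)$ with $0<\inf m_0\le\sup m_0<\infty$. It is a *step of type $(A_1,A_2)$* if $m_0\to A_1$ at $-\infty$, $m_0\to A_2$ at $+\infty$, and the two differences are square integrable on the respective half-lines.

A *solution* on an interval $I\ni0$ is a function $m\in C^1(\mathbb R\times I)$, bounded on $\mathbb R\times J$ for every compact $J\subset I$, which satisfies (1.1) with $u=\frac12e^{-|\cdot|}*m$.

### Previous results

The main theorem of Karpenko, Shepelsky and Teschl [1] expresses a step-like solution parametrically through a Riemann–Hilbert problem. It assumes that the solution exists, that it approaches its limits quickly, and that the discrete spectrum is finite. Existence is left open there.

The best existence result we know for steps is by the same authors [2]. They assume $A_1<A_2$, $u_0-A_j\in H^{6,3}$ on the half-lines, no eigenvalues, and a genericity condition at the branch points. They prove global solvability in reciprocal variables $(y,t)$. Global existence for (1.1) itself remains conditional on the positivity of $x_y$ for all $(y,t)$.

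Long-time asymptotics were derived by Yang, Li and Fan [3] for decreasing steps. Increasing steps are treated in [4], for the two-component system, with global existence as a hypothesis.

On a constant background, the Riemann–Hilbert formalism and the smooth and loop solitons are described in [5]. Theorem 1.1 of the arXiv version of [6] asserts global existence for all $m_0>0$ with $m_0-1\in H^{2,1}\cap H^{1,2}$. Theorem 3 below shows that this assertion needs a further hypothesis. For local theory and blow-up on zero background, see [7, 8].

### New results

Given a datum, let $X_0$ be the inverse of $x\mapsto\int_0^xm_0$. Define the bounded operator $K_0$ on $L^2(\mathbb R)$ and the number $\lambda_*$ by
$$K_0f(y)=\frac12\int_{-\infty}^ye^{(X_0(z)-X_0(y))/2}f(z)\,dz,\qquad \lambda_*=\|K_0\|^{-1}.$$
We will see that $\lambda_*$ is the least positive point of the Lax spectrum. Write $[B]_I$ for the compression of an operator $B$ to $L^2(I)$, and put
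$$\begin{aligned}
\alpha(y,t)&=\Big\langle \big[e^{2tK_0K_0^*}\big]_{(y,\infty)}^{-1}e^{-X_0/2},\,e^{-X_0/2}\Big\rangle_{L^2(y,\infty)},\\
\beta(y,t)&=\Big\langle \big[e^{-2tK_0^*K_0}\big]_{(-\infty,y)}^{-1}e^{X_0/2},\,e^{X_0/2}\Big\rangle_{L^2(-\infty,y)} .
\end{aligned}\tag{1.2}$$
These compressions are bounded below by positive constants, so they are always invertible.

**Theorem 1 (explicit formula).** *For every datum, $X=-\log(-\partial_y\alpha)$ is defined on all of $\mathbb R^2$. It is the unique solution of the reciprocal equation (2.1) with $X(\cdot,0)=X_0$.*

*Let $r=X_y$, and let $(T_-,T_+)$ be the largest interval containing $0$ on which $\inf_yr(y,t)>0$. Then (1.1) has a solution on $(T_-,T_+)$, given by*
$$x=X(y,t),\qquad u+u_x=e^{X}\alpha,\qquad u-u_x=e^{-X}\beta,\qquad m=1/r .\tag{1.3}$$
*Every solution is a restriction of this one. If $T_\pm$ is finite, then $\sup_xm\to\infty$ as $t\to T_\pm$. If $m_0$ has a limit at $+\infty$ or $-\infty$, then $m(\cdot,t)$ and $u(\cdot,t)$ have the same limit.*

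The next two theorems address the positivity condition of [2]. Section 3 defines a reflection modulus $R(\lambda)\in[0,1]$ for every datum.

**Theorem 2 (global existence).** *For every datum and all $(y,t)\in\mathbb R^2$,*
$$|r(y,t)-\lambda_*|\le\Gamma:=\frac2\pi\int_{\lambda_*}^\infty\arcsin R(\lambda)\,d\lambda .$$
*If $\Gamma<\lambda_*$, then $T_\pm=\pm\infty$ and $(\lambda_*+\Gamma)^{-1}\le m\le(\lambda_*-\Gamma)^{-1}$.*

In the setting of [1], with $A_1<A_2$ and reflection coefficient $\rho$, we have $R=1$ on $(0,1/A_1)$ and $R=|\rho|$ on $(1/A_1,\infty)$. The criterion then reads
$$\frac2\pi\int_{1/A_1}^\infty\arcsin|\rho|\,d\lambda<2\lambda_*-\frac1{A_1}.$$

Both bounds in Theorem 2 are sharp. The reflectionless soliton profile
$$a-\frac{2\kappa_*^2}{a+\lambda_*\cosh\kappa_*y},\qquad\kappa_*=\sqrt{a^2-\lambda_*^2},\tag{1.4}$$
has $\Gamma=a-\lambda_*$ and range $[2\lambda_*-a,a)$.

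**Theorem 3 (blow-up).** *Let $m_0$ be a datum with $m_0-1/a\in L^2(0,\infty)$ for some $a>0$, and suppose $\lambda_*\le a/2$. Then there are $t_n\to+\infty$ and $y_n$ such that $r(y_n+\cdot,t_n)$ converges to (1.4) in $L^2_{\rm loc}$. Consequently $m$ is unbounded on $\mathbb R\times[0,T_+)$.*

*If $\lambda_*<a/2$, then $T_+<\infty$. In particular, $T_+<\infty$ if $\sup(u_0^2-u_{0x}^2)>16/a^2$.*

No limit is assumed at $-\infty$. The constant $1/2$ is optimal, because (1.4) gives a global solution when $a/2<\lambda_*<a$.

If $m_0$ is smooth, equals $1$ outside a compact set, and equals $5$ on a long interval, then $T_+<\infty$. This is a counterexample to the assertion quoted from [6]. In the same way, every type $(A_1,A_2)$ contains data that blow up.

**Theorem 4 (sharp threshold).** *Let $A_1,A_2>0$.*

1. *If $A_1>2A_2$, then $T_+<\infty$ for every step of type $(A_1,A_2)$.*
2. *There is a step of type $(A_1,A_2)$ with $T_+=\infty$ and $m$ bounded on $\mathbb R\times[0,\infty)$ if and only if $A_1<2A_2$.*
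3. *There is one with $T_\pm=\pm\infty$ and $m$ bounded on $\mathbb R^2$ if and only if $\frac12<A_1/A_2<2$.*

*The data in 2 and 3 can be chosen smooth and constant near $\pm\infty$.*

Thus, for $A_1>2A_2$, asymptotics such as those of [3] cannot describe a classical solution of (1.1). When $A_1=2A_2$ and $\lambda_*=1/A_1$, we do not decide whether $m$ becomes unbounded in finite or in infinite time.

**Sources of the methods.** Theorem 1 uses the factorization method of Symes [9], which Li [10] applied to the Camassa–Holm equation. Theorem 2 uses a Krein-function trace formula in the spirit of [11]; compare Remling's bound for reflectionless Dirac operators [12]. Theorem 3 is motivated by Khruslov's asymptotic solitons [13]. Its proof combines a monotonicity estimate of Martel–Merle type [14] with a Bäcklund transformation (see [15]). In Theorem 4 we use smooth rarefaction waves as in [16].

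## 2. The reciprocal flow and the proof of Theorem 1

Call $X_0\in C^2(\mathbb R)$ *admissible* if $X_0'$ is bounded and, for some $C>0$,
$$X_0(z)-X_0(y)\ge C^{-1}(z-y)-C\qquad(z\ge y).$$
Every datum gives an admissible $X_0$, but we do not require $X_0$ to be monotone. The *reciprocal equation* is
$$X_t=\alpha\beta,\qquad\alpha=\int_y^\infty e^{-X}dz,\qquad\beta=\int_{-\infty}^ye^{X}dz .\tag{2.1}$$
We take these as the definitions of $\alpha,\beta$ and prove (1.2).

Equation (2.1) is an ODE for $X-X_0$ in $C_b(\mathbb R)$. Its right side is bounded and Lipschitz on bounded sets. So it has a unique maximal solution, which we call a *reciprocal solution*.

Put $r=X_y$, $P=e^X\alpha$ and $Q=e^{-X}\beta$. Then
$$r_t=P-Q,\qquad P_y=rP-1,\qquad Q_y=1-rQ .\tag{2.2}$$
Hence $r\in C^1$ and each $X(\cdot,t)$ is admissible. The functions $r,P,Q,1/P,1/Q$ are bounded on compact time intervals.

Let $K=K(t)$ be defined as $K_0$, with $X(\cdot,t)$ in place of $X_0$.

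**Proposition 2.1.** *Every reciprocal solution is global, satisfies (1.2), and obeys*
$$\|K(t)\|=1/\lambda_*,\qquad PQ\le4/\lambda_*^2 .\tag{2.3}$$

*Proof.* Since $K=e^{-(X-X_0)/2}K_0e^{(X-X_0)/2}$, the operator $K$ is $C^1$ in $t$ in the operator norm. Regard $P,Q$ as multiplication operators. Comparison of kernels gives
$$2KK^*=KQ+QK^*,\qquad2K^*K=PK+K^*P,\qquad K_t=K(Q-P)K .$$
For the last identity, both sides have kernel $\frac12K(y,z)\int_z^y(Q-P)$.

Set $G=KK^*$ and $N=KQ$, so that $N+N^*=2G$. Then
$$G_t=NG+GN^*-2G^2=NG-GN .$$
Let $F_t=NF$ with $F(0)=1$. Then $G=FG(0)F^{-1}$. Since $G$ is self-adjoint, its norm equals its spectral radius, so $\|K\|$ is constant. Moreover $(F^*F)_t=2F^*GF=2F^*F\,G(0)$, and therefore
$$F^*F=e^{2tG(0)} .$$

The pairing $\langle K(1_{(-\infty,y)}e^{X/2}),1_{(y,\infty)}e^{-X/2}\rangle$ equals $\frac12\alpha\beta$ and is at most $\|K\|\sqrt{\alpha\beta}$. This proves (2.3). Thus $0<X_t\le4/\lambda_*^2$, and the solution is global.

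Now fix $y$. The operator $N$ preserves $L^2(y,\infty)$, hence so do $F$ and $F^{-1}$. Let $g(t)=1_{(y,\infty)}e^{-X/2}$. On $(y,\infty)$,
$$N^*g=QK^*g=\tfrac12PQ\,g=-g_t .$$
Hence $\langle Ff,g(t)\rangle=\langle f,g(0)\rangle$ for $f\in L^2(y,\infty)$. Taking suprema over nonzero $f\in L^2(y,\infty)$,
$$\alpha(y,t)=\|g(t)\|^2=\sup_f\frac{|\langle Ff,g(t)\rangle|^2}{\|Ff\|^2}=\sup_f\frac{|\langle f,g(0)\rangle|^2}{\langle e^{2tG(0)}f,f\rangle}.$$
This is the first formula in (1.2).

The second follows from the symmetry $X(y,t)\mapsto-X(-y,-t)$ of (2.1). Up to reflection, this symmetry exchanges $\alpha$ with $\beta$ and $K$ with $K^*$. ∎

**Lemma 2.2.** *Let $r_0=r(\cdot,0)$. For all $a,T>0$ there is $C$ such that, for $|t|\le T$,*
$$|r-r_0|+|P-1/a|+|Q-1/a|\le C\,e^{-a|\cdot|/2}*|r_0-a| .$$

*Proof.* The functions $s=r-a$, $p=P-1/a$ and $q=Q-1/a$ satisfy
$$s_t=p-q,\qquad p_y=ap+sP,\qquad q_y=-aq-sQ .\tag{2.4}$$
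As $P,Q$ are bounded, $|s_t|\le|p|+|q|\le Ce^{-a|\cdot|}*|s|$. Integrate in time and iterate, using $(e^{-a|\cdot|})^{*n}\le C^ne^{-a|\cdot|/2}$. ∎

*Proof of Theorem 1.* By (2.2), $\inf_yr$ is continuous in $t$. For $t\in(T_-,T_+)$, the map $X(\cdot,t)$ is a diffeomorphism of $\mathbb R$. Define $m$ by $m(X,t)=1/r$.

The substitution $m\,dx=dy$ shows that $u+u_x=P$ and $u-u_x=Q$ at $x=X$. Hence
$$X_t=u^2-u_x^2,\qquad \frac d{dt}m(X,t)=-2u_xm^2 .$$
This is (1.1), because $(u^2-u_x^2)_x=2u_xm$.

Conversely, let $m$ be a solution on $I$. The field $u^2-u_x^2$ and its $x$-derivative are continuous, and bounded on compact time intervals. Let $X(y,t)$ be its trajectory starting at $X_0(y)$. By (1.1), $m(X,t)X_y=1$, so $X$ solves (2.1). Also $r=1/m$ has a positive lower bound on compact time intervals. Thus $I\subset(T_-,T_+)$ and (1.3) holds.

The blow-up statement follows from the continuity of $\inf_y r$. The statement about limits follows from Lemma 2.2. ∎

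## 3. Weyl functions and the proof of Theorem 2

Let $X$ be any reciprocal solution. For $\lambda\neq0$, equations (2.2) are the compatibility conditions of
$$\phi_y=\frac12\begin{pmatrix}-r&\lambda\\-\lambda&r\end{pmatrix}\phi,\qquad\phi_t=\begin{pmatrix}\lambda^{-2}&-Q/\lambda\\P/\lambda&-\lambda^{-2}\end{pmatrix}\phi .\tag{3.1}$$
This is the Lax pair used in [1], written in reciprocal variables.

The first equation is $D\phi=\lambda\phi$ for the self-adjoint Dirac operator
$$D=\begin{pmatrix}0&r-2\partial_y\\r+2\partial_y&0\end{pmatrix},\qquad D^{-1}=\begin{pmatrix}0&K\\K^*&0\end{pmatrix}.$$
So the spectrum of $D$ is symmetric, and $\lambda_*$ is its least positive point.

For nonreal $\lambda$, let $\phi^\pm$ be the Weyl solutions, which are square integrable near $\pm\infty$. The second matrix in (3.1) is bounded on compact time intervals, so the time evolution takes Weyl solutions to Weyl solutions. Put
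$$w_+=\phi_2^+/\phi_1^+,\qquad w_-=\phi_1^-/\phi_2^- .$$
Then
$$\pm\partial_yw_\pm=rw_\pm-\tfrac\lambda2(1+w_\pm^2).\tag{3.2}$$

Let $K_y$ be the restriction of $K$ to $L^2(y,\infty)$, and let $e_y(z)=e^{(X(y)-X(z))/2}$. Solving $\phi_1=e_y+\lambda K_y\phi_2$, $\phi_2=\lambda K_y^*\phi_1$ gives
$$w_+(y,\lambda)=\tfrac\lambda2\big\langle(1-\lambda^2K_yK_y^*)^{-1}e_y,e_y\big\rangle .\tag{3.3}$$
The reflected formula holds for $w_-$.

Hence $w_\pm$ are odd Herglotz functions, analytic for $|\lambda|<\lambda_*$, with nonnegative Taylor coefficients. Write
$$w_+=\tfrac P2\lambda+Ph_+\lambda^3+\cdots,\qquad w_-=\tfrac Q2\lambda+Qh_-\lambda^3+\cdots .$$
Then $h_\pm\ge0$, and (3.2) gives
$$\partial_yh_+=\frac{h_+}P-\frac P8,\qquad-\partial_yh_-=\frac{h_-}Q-\frac Q8 .\tag{3.4}$$

Since $D$ has no eigenvalue in $(-\lambda_*,\lambda_*)$, we have $w_+w_-\ne1$ there, and so $0\le w_+w_-<1$. In particular,
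$$\frac{\lambda P}2\le w_+\le\frac2{\lambda Q}\qquad(0<\lambda<\lambda_*).\tag{3.5}$$

For $\lambda=i\eta$ with $\eta>0$, the function $\zeta=(w_+-i)/(w_+-(-i))$ satisfies $|\zeta|<1$ and $\zeta_y=\eta\zeta+\frac r2(1-\zeta^2)$. Therefore
$$\zeta(y)=-\frac12\int_y^\infty e^{\eta(y-z)}r(1-\zeta^2)\,dz=-\frac{r(y)}{2\eta}+o(1/\eta).$$
The same argument applies to $w_-$, so
$$w_\pm(i\eta)=i\big(1-r/\eta+o(1/\eta)\big)\qquad(\eta\to\infty).\tag{3.6}$$

With the bilinear dot product, define
$$\tau=\frac{\phi^+\cdot\phi^-}{\det(\phi^+,\phi^-)}=\frac{w_++w_-}{1-w_+w_-}.$$
This Herglotz function is twice the trace of the Green matrix of $D$ at $(y,y)$. Let $\nu=\nu_{y,t}$ be its representing measure. The measure is even, and by Weyl–Titchmarsh theory [17] its support is the spectrum of $D$.

By (3.6), the Herglotz representation of $\tau$ has no linear term. Expanding at $0$ gives
$$U:=\int\frac{d\nu}{\lambda^2}=\frac{P+Q}2,\tag{3.7}$$
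$$\Theta:=\frac1U\int\frac{d\nu}{\lambda^4}=\frac{PQ}4+\frac{Ph_++Qh_-}U\ge\frac{PQ}4+2\min(h_+,h_-).\tag{3.8}$$

For almost every real $\lambda$, use boundary values from the upper half-plane to define
$$R(\lambda)=\frac{|\det(\phi^+,\overline{\phi^-})|}{|\det(\phi^+,\phi^-)|}=\frac{|1-w_+\overline{w_-}|}{|1-w_+w_-|}\le1 .$$
The function $R$ is even. For real $\lambda\neq0$, the transfer matrices of (3.1) lie in $SL_2(\mathbb R)$. So $R$, as an almost everywhere defined function, is independent of $(y,t)$.

*Proof of Theorem 2.* Fix $(y,t)$. With principal square roots, $W=\sqrt{w_+}\sqrt{w_-}$ is a Herglotz function, and so is $(1+W)/(1-W)$. Thus
$$\xi=\frac\pi2-\arg\frac{1+W}{1-W}$$
is harmonic in the upper half-plane, with $|\xi|\le\pi/2$. By (3.6), $\eta\,\xi(i\eta)\to r(y,t)$. The Poisson formula gives
$$r(y,t)=\lim_{\eta\to\infty}\frac1\pi\int_{\mathbb R}\frac{\eta^2}{\eta^2+\lambda^2}\,\xi(\lambda+i0)\,d\lambda .$$

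On $(-\lambda_*,\lambda_*)$ we have $-1<W<1$, so $\xi=\pi/2$. This interval contributes $\lambda_*$. Almost everywhere else,
$$|\sin\xi|=\frac{\big|1-|W|^2\big|}{|1-W^2|}=\frac{\big|1-|w_+\overline{w_-}|\big|}{|1-w_+w_-|}\le R .$$
Hence $|r-\lambda_*|\le\Gamma$. The rest follows from Theorem 1. ∎

## 4. A propagation estimate

In this section $X$ is a reciprocal solution with $r_0-1\in L^2(0,\infty)$. No sign condition is imposed on $r$. Constants may depend on the solution, but not on $(y,t)$. Put
$$s=r-1,\qquad p=P-1,\qquad q=Q-1,\qquad M(y,t)=\int_y^\infty s^2\,dz .$$

By Lemma 2.2, $M$ is finite, and $p,q\to0$ as $y\to+\infty$, uniformly for bounded $t$. By (2.4), $(s^2)_t=-2(pq)_y$. Using (2.3), we get
$$M_t=2pq\le2PQ+2\le C .\tag{4.1}$$

Fix
$$\delta=\tfrac1{64},\qquad c_0=8-4\delta^2,\qquad c=8-2\delta^2,$$
and define
$$\mathcal B=\{(y,t):\ PQ\ge3\ \text{ and }\ \Theta\ge1+\delta^2\}.$$
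The next lemma says that, away from $\mathcal B$, the density $s^2$ travels at speed less than $8$. The soliton with $\lambda_*=\frac12$ has speed exactly $8$.

**Lemma 4.1.** *There are $\varepsilon,C>0$ with the following property. Let $t_0\le t$ and $\ell\ge0$. Suppose that every $(z,t')\in\mathcal B$ with $t_0\le t'\le t$ satisfies $z\le y-\ell-c(t-t')$. Then, with $\omega=\frac\varepsilon2e^{-\varepsilon|\cdot|}$,*
$$M(y,t)\le2(\omega*M)\big(y-c_0(t-t_0),t_0\big)+Ce^{-\varepsilon\ell}.$$

Convolution is in $y$. Note that $(\omega*M)(z,t_0)$ decreases to $0$ as $z\to+\infty$.

*Proof.* Take $\varepsilon\le1$, and write $\langle f\rangle=\omega*f$. Then $|\langle f_y\rangle|\le\varepsilon\langle|f|\rangle$ for bounded Lipschitz $f$. Put
$$g=(p/P)^2+(q/Q)^2,\qquad E(x)=\log x+1/x-1\ge0 .$$

**(a)** We first compare $g$ with $s^2$. By (2.4), $s=P_y/P-p/P=-Q_y/Q-q/Q$. Squaring both expressions gives
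$$2s^2\ge g+2\big(E(Q)-E(P)\big)_y .$$

We claim that $E(P)+E(Q)\le Cg$. Let $C_0\ge1$ be an upper bound for $PQ$. If $P\le2C_0$, then $E(P)\le C(p/P)^2$. If $P>2C_0$, then $(q/Q)^2\ge(P/2C_0)^2\ge E(P)/C$. The same holds with $P$ and $Q$ exchanged, which proves the claim. Consequently
$$(1-C\varepsilon)\langle g\rangle\le2\langle s^2\rangle .\tag{4.2}$$

**(b)** Next we control the sets where $h_\pm$ is small. Let $I_\pm$ be the indicator of $\{h_\pm<\delta^2\}$. Considering $P\ge4\delta$ and $P<4\delta$ separately, we find
$$\frac P8-\frac{\delta^2}P\ge\frac\delta4-32\delta^3(p/P)^2 .$$
By (3.4), the function $\chi=\max(\delta^2-h_+,0)$ therefore satisfies
$$\chi_y\ge\frac\delta4I_+-32\delta^3(p/P)^2\quad\text{a.e.}$$
Also $\langle\chi_y\rangle\le\varepsilon\delta^2\langle I_+\rangle\le\frac\delta8\langle I_+\rangle$. Together with the reflected argument for $h_-$, this gives
$$\langle I_++I_-\rangle\le256\,\delta^2\langle g\rangle .\tag{4.3}$$

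**(c)** We now bound the flux. We claim that, outside $\mathcal B$,
$$2pq\le(4-4\delta^2)g+16\delta^2(I_++I_-).\tag{4.4}$$
Since $2pq=2PQ\cdot\frac pP\cdot\frac qQ$, this is clear if $PQ\le4-4\delta^2$ or $pq\le0$.

In the remaining case $P,Q>1$ and $\Theta<1+\delta^2$. By (3.8), $\min(h_+,h_-)<\delta^2$ and $PQ<4+4\delta^2$. As $0<\frac pP\cdot\frac qQ<1$, inequality (4.4) follows.

**(d)** Use (4.1) on $\mathcal B$, and (4.3) and (4.4) elsewhere. Since $4096\delta^4=\delta^2$,
$$\langle2pq\rangle\le(4-3\delta^2)\langle g\rangle+C\langle1_{\mathcal B}\rangle\le c_0\langle s^2\rangle+C\langle1_{\mathcal B}\rangle .$$
The last step uses (4.2), with $\varepsilon$ fixed small enough. In other words,
$$(\partial_t+c_0\partial_y)\langle M\rangle\le C\langle1_{\mathcal B}\rangle .$$

Integrate along $t'\mapsto(y-c_0(t-t'),t')$. On this line the hypothesis gives
$$\langle1_{\mathcal B}\rangle\le e^{-\varepsilon\ell-\varepsilon(c-c_0)(t-t')}.$$
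Finally $M\le2\langle M\rangle$, because $M$ is nonnegative and nonincreasing in $y$. ∎

We also need three consequences of a bound on $M$. Put $\kappa=\sqrt{1-\lambda^2}$ and $w^0=(1-\kappa)/\lambda$. This is the value of $w_+$ for $r\equiv1$.

**Lemma 4.2.**

1. *An upper bound on $M(y-1,t)$ gives positive upper and lower bounds on $P(y,t)$ and $Q(y,t)$. Moreover $P(y,t)\to1$ as $M(y,t)\to0$.*
2. *If $L\ge0$ and $M(y-L,t)\le1$, then $|Q(y,t)-1|\le Ce^{-L}+CM(y-L,t)^{1/2}$.*
3. *Let $0<b'<1$. If $M(y,t)$ is small enough, then $w_+(y,t,\cdot)$ extends analytically to $|\lambda|<b'$, and $|w_+-w^0|\le C_{b'}M(y,t)^{1/2}$ there.*

*Proof.* For $y\le z\le z'$, the Cauchy–Schwarz inequality gives
$$|X(z')-X(z)-(z'-z)|\le\sqrt{M(y,t)(z'-z)} .\tag{4.5}$$
Inserting this into the integrals defining $P$ and $Q$ gives the statements about $P$ and the lower bound on $Q$. The upper bound on $Q$ follows from (2.3).

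In part 2, $P$ is bounded below on $[y-L,y]$, so $Q$ is bounded there. Now integrate $q_y=-q-sQ$.

For part 3, (4.5) and Young's inequality show that $K_y$ and $e_y$ are within $CM^{1/2}$ in norm of their values for $r\equiv1$, provided $M\le1$. For $r\equiv1$ we have $\|K_y\|\le1$. Now use (3.3). ∎

## 5. Proof of Theorem 3

Replacing $X$ by $X(y/a,a^2t)$, we may assume that $a=1$ and $\lambda_*\le\frac12$. Fix $b\in(\frac12,1)$ with $b^{-2}<1+\delta^2$, and fix $b'\in(b,1)$.

We locate a front and show that the spectral mass in $(0,b)$ near it concentrates at $\lambda_*$. A Bäcklund transformation removes that mass. Lemma 4.1 then forces the transformed solution to be flat near the front.

### Step 1. The front

For $t\ge0$ put
$$\Lambda(t)=\sup\big(\{0\}\cup\{y-ct':(y,t')\in\mathcal B,\ 0\le t'\le t\}\big),\qquad Y(t)=ct+\Lambda(t).$$
This is finite, because $PQ\to1$ as $y\to+\infty$, uniformly for bounded $t$. For $0\le t'\le t$ we have $Y(t')\le Y(t)-c(t-t')$.

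Lemma 4.1 with $t_0=0$ gives
$$\sup_{t\ge0}M(Y(t)+\ell,t)\le2(\omega*M)(\ell,0)+Ce^{-\varepsilon\ell}\qquad(\ell\ge0).\tag{5.1}$$
The right side tends to $0$ as $\ell\to\infty$. By Lemma 4.2,
$$Q\to1\ \text{ and }\ w_+\to w^0\quad\text{as }y-Y(t)\to\infty,\tag{5.2}$$
uniformly in $t\ge0$ and $|\lambda|<b'$.

For $\ell\ge0$ let
$$\Omega_\ell=\{(y,t):t\ge0,\ y\ge Y(t)-\ell\}.$$
Integrate (4.1) from the time $\max(0,t-\ell/c)$ and use (5.1). This shows that $M$ is bounded on each $\Omega_\ell$. By Lemma 4.2, so are $P,Q,1/P,1/Q$ and $U$.

### Step 2. The spectral measure near the front

Choose $y_0$ so large that Lemma 4.2(3) applies at $(y_0,0)$. Let $\phi,\psi$ solve both equations (3.1), with
$$\phi(y_0,0)=(1,w_+(y_0,0,\lambda))^T,\qquad\psi(y_0,0)=(0,1)^T .$$
They are analytic for $0<|\lambda|<b'$ and real for real $\lambda$. Also $\det(\phi,\psi)=1$.

Let $n$ be the Herglotz function $w_-/(1-w_+w_-)$ evaluated at $(y_0,0)$, and let $\varrho$ be its representing measure. At all times the Weyl solutions are $\phi^+=\phi$ and $\phi^-=n\phi+\psi$. Hence
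$$\tau=n\,\phi\cdot\phi+\phi\cdot\psi .$$
The two coefficients are analytic near $(0,b)$ and real on it. Stieltjes inversion therefore gives
$$d\nu_{y,t}=|\phi(y,t,\lambda)|^2\,d\varrho\quad\text{on }(0,b).\tag{5.3}$$
In particular, $\lambda_*$ is the least point of $\operatorname{supp}\varrho$ in $(0,b)$.

We claim that, as $t\to\infty$, uniformly for $(y,t)\in\Omega_\ell$ and $\lambda\in[\lambda_*,b]$,
$$\log|\phi(y,t,\lambda)|^2=\kappa\Big(\frac{2t}{\lambda^2}-y\Big)+o(y).\tag{5.4}$$
Note that $y\ge ct-\ell$. Put $y'=y+\sqrt t$ and integrate (3.1) along three segments.

- From $(y_0,0)$ to $(y',0)$, we have $\partial_y\log\phi_1=\frac12(\lambda w_+-r)$. By (5.2) and $r_0-1\in L^2(0,\infty)$, the integral is $-\kappa y/2+o(y)$.
- From $(y',0)$ to $(y',t)$, we have $y'-Y(t')\ge\sqrt t-\ell$. So $\partial_t\log\phi_1=\lambda^{-2}-Qw_+/\lambda=\kappa/\lambda^2+o(1)$. At the endpoint, $|\phi|$ and $\phi_1$ are comparable.
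- From $(y',t)$ to $(y,t)$, we have $\big|\partial_y\log|\phi|\big|\le|r|/2$. Since $M$ is bounded, the integral is $O(\sqrt t)$.

This proves (5.4).

For every $\lambda'\in(\lambda_*,b)$ we have $\varrho([\lambda_*,\lambda'])>0$. On the other hand, (3.7) and (5.3) give
$$\int_{[\lambda_*,\lambda']}|\phi(Y(t),t,\lambda)|^2d\varrho\le U(Y(t),t)\le C .$$
By (5.4), this forces $\liminf Y(t)/t\ge2/\lambda'^2$. Hence
$$\liminf_{t\to\infty}\frac{Y(t)}t\ge\frac2{\lambda_*^2}\ge8>c .\tag{5.5}$$

Now (5.4) and (5.5) show that $\nu_{y,t}([\lambda',b))\to0$ as $t\to\infty$, uniformly on $\Omega_\ell$, for each $\lambda'\in(\lambda_*,b)$. Since $\nu_{y,t}((0,b))\le U$ is bounded there,
$$\int_{[\lambda_*,b)}(\lambda-\lambda_*)\,d\nu_{y,t}\to0\quad\text{as }t\to\infty,\text{ uniformly on }\Omega_\ell .\tag{5.6}$$

### Step 3. The Bäcklund transformation

Let $w=\phi_2/\phi_1$ at $\lambda=\lambda_*$. By (3.5) and continuity,
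$$\frac{\lambda_*P}2\le w\le\frac2{\lambda_*Q}.$$
So $v=\log w$ is bounded on compact time intervals and on each $\Omega_\ell$. By (3.1),
$$v_y=r-\lambda_*\cosh v,\qquad\lambda_*^2v_t=\lambda_*P/w+\lambda_*Qw-2 .$$

Put $\tilde X=X-2v$, and mark all quantities belonging to $\tilde X$ with a tilde. Each $\tilde X(\cdot,t)$ is admissible, and
$$r+\tilde r=2\lambda_*\cosh v,\qquad v_y=\lambda_*\cosh v-\tilde r .\tag{5.7}$$
We also have
$$(e^{-X}w)_y=-\tfrac{\lambda_*}2\big(e^{-X}+e^{-\tilde X}\big),\qquad(e^X/w)_y=\tfrac{\lambda_*}2\big(e^X+e^{\tilde X}\big).$$
Integrating these identities gives
$$\lambda_*(P/w+\tilde Pw)=2,\qquad\lambda_*(Qw+\tilde Q/w)=2 .\tag{5.8}$$
It follows that
$$\lambda_*^2\tilde P\tilde Q=(2-\lambda_*P/w)(2-\lambda_*Qw)=\lambda_*^2(PQ-2v_t).$$
So $\tilde X$ is a reciprocal solution.

By (5.7), $s^2-\tilde s^2=4(\lambda_*\sinh v-v)_y$. Hence $\tilde r_0-1\in L^2(0,\infty)$, and Section 4 applies to $\tilde X$.

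Consider the matrix
$$S=\begin{pmatrix}\lambda_*w&-\lambda\\\lambda&-\lambda_*/w\end{pmatrix},\qquad\det S=\lambda^2-\lambda_*^2 .$$
By (5.7), $S$ maps solutions of $D\phi=\lambda\phi$ to solutions of $\tilde D\tilde\phi=\lambda\tilde\phi$. It is bounded in $y$, so it maps Weyl solutions to Weyl solutions. Thus
$$\tilde\tau=n\,\frac{S\phi\cdot S\phi}{\lambda^2-\lambda_*^2}+\frac{S\phi\cdot S\psi}{\lambda^2-\lambda_*^2}.$$
The vector $S\phi$ vanishes at $\lambda=\lambda_*$. So both fractions are analytic near $(0,b)$, and the first vanishes at $\lambda_*$. As in (5.3),
$$d\tilde\nu_{y,t}=\frac{|S\phi|^2}{\lambda^2-\lambda_*^2}\,d\varrho\quad\text{on }(0,b).\tag{5.9}$$

We claim that on $\Omega_\ell$
$$|S\phi|\le C_\ell(\lambda-\lambda_*)|\phi|\qquad(\lambda_*\le\lambda\le b).\tag{5.10}$$
By (5.1), there is $L=L(\ell)$ such that Lemma 4.2(3) applies at $(y+L,t)$ for all $(y,t)\in\Omega_\ell$. Put
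$$f(\lambda)=\phi(y,t,\lambda)/\phi_1(y+L,t,\lambda).$$
This vector is obtained from $(1,w_+(y+L,t,\lambda))^T$ by solving the first equation of (3.1) over an interval of length $L$. The integral of $|r|$ over that interval is bounded.

Cauchy's estimate for $w_+$ and Gronwall's inequality therefore bound $|f|$, $1/|f|$ and $|\partial_\lambda f|$ on $[\lambda_*,b]$. Since $v$ is bounded and $Sf$ vanishes at $\lambda_*$, (5.10) follows.

Combining (5.3), (5.6), (5.9) and (5.10), we obtain
$$\tilde\nu_{y,t}((0,b))\to0\quad\text{as }t\to\infty,\text{ uniformly on }\Omega_\ell .\tag{5.11}$$

### Step 4. The transformed solution is flat near the front

The even measure $\tilde\nu$ has no mass in $(-\lambda_*,\lambda_*)$, by (5.9). On $\tilde{\mathcal B}$ we have $\tilde U\ge\sqrt3$. Hence, on $\tilde{\mathcal B}$,
$$1+\delta^2\le\tilde\Theta\le b^{-2}+2\lambda_*^{-4}\,\tilde\nu((0,b)).$$
By (5.11) and the choice of $b$, for each $\ell$ there is $t_\ell$ such that $\tilde{\mathcal B}$ does not meet $\Omega_{2\ell}\cap\{t\ge t_\ell\}$.

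Apply Lemma 4.1 to $\tilde X$, with $t_0=t_\ell$ and $y=Y(t)-\ell$. Since $Y(t)-c_0t\to\infty$,
$$\limsup_{t\to\infty}\tilde M(Y(t)-\ell,t)\le Ce^{-\tilde\varepsilon\ell},$$
where $C$ and $\tilde\varepsilon$ are independent of $\ell$. The left side is nondecreasing in $\ell$, so it vanishes for every $\ell$. With Lemma 4.2, this gives
$$\tilde M\to0,\quad\tilde P\to1,\quad\tilde Q\to1\qquad\text{as }t\to\infty,\text{ uniformly on each }\Omega_\ell .\tag{5.12}$$

### Step 5. The soliton

By (5.5), $\Lambda(t)\to\infty$. For large $n$, choose $(y_n,t_n)\in\mathcal B$ with $0\le t_n\le n$ and $y_n-ct_n\ge\Lambda(n)-1$. Then $t_n\to\infty$ and $y_n\ge Y(t_n)-1$.

The functions $v(y_n+\cdot,t_n)$ are locally uniformly bounded. By (5.7) and (5.12), a subsequence converges locally uniformly to a solution of
$$V'=\lambda_*\cosh V-1 .$$
Along this subsequence, $r(y_n+\cdot,t_n)\to2\lambda_*\cosh V-1$ in $L^2_{\rm loc}$.

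At $(y_n,t_n)$, the definition of $\mathcal B$ and (5.8) give
$$3\lambda_*^2\le\lambda_*^2PQ=(2-\lambda_*\tilde Pw)(2-\lambda_*\tilde Q/w)\longrightarrow\lambda_*^2+4\big(1-\lambda_*\cosh V(0)\big).$$
So $\lambda_*\cosh V(0)<1$. Thus $V$ is the orbit connecting the two equilibria of its equation. After a translation,
$$\cosh V(y)=\frac{\lambda_*+\cosh\kappa_*y}{1+\lambda_*\cosh\kappa_*y}.$$
Then $2\lambda_*\cosh V-1$ is the profile (1.4), whose minimum is $2\lambda_*-1$. Therefore
$$\liminf_{t\to\infty}\ \inf_yr(y,t)\le2\lambda_*-1\le0 .$$
The assertions about $m$ and $T_+$ now follow from Theorem 1. The explicit sufficient condition follows from (2.3). ∎

## 6. Proof of Theorem 4

### Blow-up

We have $\lambda_*=\inf\|2f'+r_0f\|_2/\|f\|_2$, the infimum being over nonzero $f\in H^1$. Slowly varying test functions supported far to the left give $\lambda_*\le1/A_1$.

Theorem 3 with $a=1/A_2$ now proves part 1 and the necessity in part 2. The symmetry $u(x,t)\mapsto u(-x,-t)$ exchanges $A_1$ and $A_2$, which gives the necessity in part 3.

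For sufficiency we prescribe $r_0$. The datum is then determined by $m_0(\int_0^yr_0)=1/r_0(y)$. The two cases below together cover all $A_1<2A_2$.

### Global solutions for $\frac12<A_1/A_2<2$

Let $f$ be smooth and monotone, equal to $1/A_1$ on $(-\infty,-1]$ and to $1/A_2$ on $[1,\infty)$. Put $r_0(y)=f(\epsilon y)$, and choose $b$ with $\max f<b<2\min f$. Young's inequality gives $\lambda_*\ge\min f$, so $b/2<\lambda_*<b$.

At $t=0$ and for real $\lambda\ge b$, put
$$k=\sqrt{\lambda^2-r_0^2},\qquad w_*=\frac{r_0+ik}\lambda,\qquad Z=\frac{w_+-w_*}{w_*w_+-1}.$$
Far to the right $w_+=w_*$, so $Z=0$ there. The transfer matrices are real, so $\operatorname{Im}w_+>0$ everywhere, and hence $|Z|<1$. Far to the left $w_-=w_*$, so $|Z|=R(\lambda)$ there.

Equation (3.2) becomes
$$Z_y=-ikZ+g(1-Z^2),\qquad g=\frac{\lambda r_0'}{2k^2}.$$
With $j=g/(ik)$, this reads
$$(Z-j)_y=-ik(Z-j)-j_y-gZ^2 .$$
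Hence $|Z(y)|\le2\|j_y\|_1+\int_y^\infty|g||Z|$. Gronwall's inequality gives
$$R(\lambda)\le2\|j_y\|_1e^{\|g\|_1}\le C\epsilon/\lambda^2\qquad(\lambda\ge b),$$
with $C$ independent of $\epsilon$ and $\lambda$.

Therefore $\Gamma\le b-\lambda_*+C\epsilon<\lambda_*$ for small $\epsilon$. Theorem 2 gives a solution with $m$ bounded on $\mathbb R^2$.

### Forward global solutions for $A_1<A_2$

We compare the solution with a smooth rarefaction wave. Let $\gamma_0$ increase from $2A_1^3$ to $2A_2^3$, with $\gamma_0'$ a constant multiple of $(1+y^2)^{-2}$. Let $\gamma$ solve $\gamma_t+\gamma\gamma_y=0$ for $t\ge0$, with initial value $\gamma_0$.

On the characteristic $y=z+t\gamma_0(z)$, with $J=1+t\gamma_0'(z)$, we have $\gamma_y=\gamma_0'/J$ and $\gamma_{yy}=\gamma_0''/J^3$. Hence
$$\int_0^\infty\!\!\int_{\mathbb R}\Big(\frac{\gamma_{yy}^2}{\gamma_y}+\gamma_y^3\Big)dy\,dt=\int_{\mathbb R}\Big(\frac{\gamma_0''^2}{3\gamma_0'^2}+\gamma_0'^2\Big)dz<\infty .$$
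So $\mu=(\gamma/2)^{1/3}$ satisfies
$$A_1<\mu<A_2,\qquad\mu_y>0,\qquad\mu_t+2\mu^3\mu_y=0,\qquad\mathcal I:=\int_0^\infty\!\!\int_{\mathbb R}\frac{\mu_{yy}^2}{\mu_y}\,dy\,dt<\infty .$$
Replacing $\mu$ by $\mu(\epsilon y,\epsilon t)$ multiplies both $\mathcal I$ and $\|\mu_y(\cdot,0)\|_2^2$ by $\epsilon$.

Let $r$ come from any step of type $(A_1,A_2)$. Put
$$H=r_y+\frac{r^2}2-\frac1{2\mu^2},\qquad\sigma=\frac{P_y}P=r-\frac1P .$$
By (2.2),
$$H_t=2(P-\mu)_y,\qquad H=\sigma_y+\frac{\sigma^2}2+\frac1{2P^2}-\frac1{2\mu^2}.$$
Multiplying these two identities gives
$$\frac14(H^2)_t=\partial_y\Big[\frac{P\sigma^2}2-\sigma\mu_y-\frac{(P-\mu)^2}{2P\mu^2}\Big]+\sigma\mu_{yy}-\frac{\mu_y\sigma^2}2-\mu_y\Big[\frac1{2P^2}+\frac P{\mu^3}-\frac3{2\mu^2}\Big].$$

The first bracket tends to $0$ as $|y|\to\infty$, uniformly for bounded $t$, by Lemma 2.2. The last bracket is nonnegative by the arithmetic–geometric mean inequality. The two middle terms sum to at most $\mu_{yy}^2/(2\mu_y)$. Therefore
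$$\|H(\cdot,t)\|_2^2\le\|H(\cdot,0)\|_2^2+2\mathcal I\qquad(t\ge0).\tag{6.1}$$

Put $a=1/A_2$ and take $\epsilon$ small. Then take $r_0$ smooth, positive and constant near $\pm\infty$, with $r_0-1/\mu(\cdot,0)$ small in the Sobolev norm $W^{1,2}$. This is possible because $\mu(\cdot,0)$ approaches its limits at the rate $|y|^{-3}$. In this way the right side of (6.1) becomes less than $5a^3/12$.

Suppose that $r(\cdot,t)$ takes a value at most $a/2$ for some $t\ge0$. Since $r\to1/A_1>a$ at $-\infty$, there is an interval $[y_1,y_2]$ with $r(y_1)=a$, $r(y_2)=a/2$, and $a/2\le r\le a$ in between. On this interval,
$$-H\ge-r_y+\tfrac12(a^2-r^2).$$
Hence $H^2\ge-2r_y(a^2-r^2)$. This is trivial where $r_y\ge0$, and follows from the arithmetic–geometric mean inequality elsewhere. Integrating,
$$\|H(\cdot,t)\|_2^2\ge2\int_{a/2}^a(a^2-x^2)\,dx=\frac{5a^3}{12},$$
which contradicts (6.1).

Thus $r>a/2$ for all $t\ge0$. By Theorem 1, $T_+=\infty$ and $m<2A_2$. This completes the proof of Theorem 4. ∎
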